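\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath}
\def\le{\leqslant}
\def\ge{\geqslant}
\begin{document}

\begin{center}
{\Large\bf The exact bound in Jarn\'{\i}k's problem\\[3pt] for many linear forms in any number of variables}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

We find the exact minimum of the ratio of the individual and the uniform Diophantine exponents for $n$ linear forms in $m$ variables. The result holds for every $m\ge2$ and every possible $n$, provided the individual exponent is small and not too close to a fraction with numerator less than $m$. For each $m$ such values have density one at zero.

\bigskip
{\bf 1. V. Jarn\'{\i}k's theorem.}
Let $\Theta=(\theta_j^i)$ be a real matrix with $n$ rows and $m$ columns. Put
$$
\psi_\Theta(t)=\min_{{\bf x}\in\mathbb Z^m,\ 0<|{\bf x}|\le t}\ \max_{1\le j\le n}\|\theta_j^1x_1+\dots+\theta_j^mx_m\|,
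$$
where $|\cdot|$ is the sup-norm and $\|\cdot\|$ is the distance to the nearest integer. The {\it uniform} exponent $\alpha(\Theta)$ and the {\it individual} exponent $\beta(\Theta)$ are the lower and the upper limit of $-\log\psi_\Theta(t)/\log t$ as $t\to\infty$. One has $m/n\le\alpha(\Theta)\le\beta(\Theta)$. Jarn\'{\i}k \cite{J} sharpened the second inequality.

{\bf Theorem 1.} {\it Let $\psi_\Theta$ be positive, and write $\alpha=\alpha(\Theta)$, $\beta=\beta(\Theta)$.

{\rm (i)} If $m=1$ and some two entries of $\Theta$ are linearly independent with $1$ over $\mathbb Z$, then $\beta\ge\alpha^2/(1-\alpha)$.

{\rm (ii)} If $m=2$, then $\beta\ge\alpha(\alpha-1)$.

{\rm (iii)} If $m>2$ and $\alpha>(5m^2)^{m-1}$, then $\beta\ge\alpha^{m/(m-1)}-3\alpha$.}

Laurent \cite{L} showed that this is optimal for $m+n=3$. Moshchevitin improved it for $m+n=4$ in \cite{M1}, and for $m=2$, $\alpha>1$ in \cite{M2}, where the range $\alpha<1$ is left as a question. For $\min(m,n)=1$ the optimal bound was conjectured by Schmidt and Summerer and proved by Marnat and Moshchevitin \cite{MM}; another proof is given in \cite{RR}. For $\min(m,n)>1$, the unconditional bounds collected in \cite[Section 4.3.4]{G} say nothing when $\alpha<1$. Bounds under additional hypotheses on best approximations are discussed in \cite{S}.

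In this paper we obtain the optimal bound for arbitrary $m$ and for most small values of the individual exponent. We call $\Theta$ {\it totally irrational} if both $\psi_\Theta$ and $\psi_{\Theta^T}$ are positive. This holds, for instance, if the entries of $\Theta$ are linearly independent with $1$.

\bigskip
{\bf 2. Results.}
Let $m\ge2$, and let $\beta>0$ satisfy
\begin{equation}\label{N}
\|k/\beta\|\ge C\beta\qquad(1\le k\le m-1),
\end{equation}
where $C$ is a sufficiently large absolute constant. For $0\le k\le m-1$ put
$$
l_k=\lfloor k/\beta\rfloor,\qquad \nu_k=k-l_k\beta,\qquad \mu_k=\beta-\nu_k .
$$
Given $g\ge1$, we define $\lambda_0,\dots,\lambda_{m-1}$, starting with $\lambda_0=g$. When $\lambda_0,\dots,\lambda_k$ are known, put
$$
G_k=\lambda_0\cdots\lambda_k,\qquad \omega_k=\mu_k+\nu_k\lambda_k,\qquad L_k=\frac{G_k+\beta\lambda_k-\mu_k}{1+\nu_k},
$$
$$
f_k(W)=\max(\lambda_kW-\omega_k,\ L_kW-\beta\lambda_k).
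$$
If $k<m-1$, put
\begin{equation}\label{rec}
\lambda_{k+1}=-\lambda_k\,\frac{\mu_{k+1}}{\nu_{k+1}}\cdot\frac{f_k^{\,i-1}(G_k-\mu_k)}{f_k^{\,i}(G_k-\mu_k)},\qquad i=l_{k+1}-l_k,
\end{equation}
where $f_k^{\,i}$ is the $i$-th iterate of $f_k$. For $n\ge m/\beta$ put
$$
R=n-l_{m-1},\qquad \Phi(z)=1+z+\dots+z^{R-1}.
$$
Let $g_{m,n}(\beta)$ be the least $g\ge1$ for which
\begin{equation}\label{eq}
\min\bigl((1+\beta-\lambda_{m-1})\Phi(\lambda_{m-1}),\ (1+\beta-G_{m-1})\Phi(L_{m-1})\bigr)=1+\nu_{m-1}.
\end{equation}
This number equals $1$ if $\beta=m/n$. Otherwise it lies strictly between $1$ and $1+\beta^{2m-1}$, by the proof of Lemma 3.

{\bf Theorem 2.} {\it Let $\beta$ satisfy (\ref{N}). Every totally irrational matrix $\Theta$ with $m$ columns, $n$ rows and $\beta(\Theta)=\beta$ satisfies
\begin{equation}\label{main}
\beta(\Theta)\ge\alpha(\Theta)\,g_{m,n}(\beta).
\end{equation}}

{\bf Theorem 3.} {\it Let $\beta$ satisfy (\ref{N}). For every $n\ge m/\beta$ there is a totally irrational matrix with $m$ columns, $n$ rows and $\beta(\Theta)=\beta$ for which (\ref{main}) is an equality.}

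Under Jarn\'{\i}k's own hypothesis the answer does not depend on $n$.

{\bf Theorem 4.} {\it Let $\beta$ satisfy (\ref{N}), and let $n\ge N=\lceil m/\beta\rceil$. The minimum of $\beta(\Theta)/\alpha(\Theta)$ over all matrices with $m$ columns, $n$ rows, positive $\psi_\Theta$ and $\beta(\Theta)=\beta$ equals $g_{m,N}(\beta)$.}

Theorem 4 follows from Theorems 2 and 3. A maximal set of rows that are linearly independent modulo $\mathbb Q^m$ forms a totally irrational matrix with the same exponents. It has at least $N$ rows, and $g_{m,n}(\beta)$ is non-decreasing in $n$. Conversely, one may repeat rows of an extremal matrix with $N$ rows.

For an integer $T\ge1$, the values $1/\beta\in[T,T+1]$ that violate (\ref{N}) have measure at most $2Cm/T$. So the admissible $\beta$ have density one at zero. If $m,n$ are coprime and $n>Cm^2$, they include a neighbourhood of the Dirichlet exponent $m/n$. We do not determine the minimum for the remaining $\beta$, in particular when $\beta$ is not small.

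The case $\beta=m/n$ is trivial, and from now on $n\beta>m$. Condition (\ref{N}) gives $\beta\le1/(2C)$ and $\mu_k,\nu_k\ge C\beta^2$ for $1\le k\le m-1$. All implied constants are absolute and independent of $C$. When $k$ is fixed we omit the index $k$ and write a star for the index $k+1$. Thus $i=l_*-l$ and
$$
i\beta-\nu=1-\nu_*,\qquad i\beta+\mu=1+\mu_* .
$$

\bigskip
{\bf 3. Successive minima and plays.}
We use the parametric geometry of numbers of Schmidt and Summerer \cite{SS} and Roy \cite{R}, as extended to matrices in \cite{D}. Let $M_1(q)\le\dots\le M_{m+n}(q)$ be the logarithms of the successive minima of the body $|{\bf x}|\le1$, $|\Theta{\bf x}+{\bf y}|\le e^{-q}$ with respect to $\mathbb Z^{m+n}$. It is standard that
\begin{equation}\label{exp}
\limsup_{q\to\infty}\frac{M_1(q)}q=\frac1{1+\alpha(\Theta)},\qquad \liminf_{q\to\infty}\frac{M_1(q)}q=\frac1{1+\beta(\Theta)}.
\end{equation}
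By Mahler's duality, $\Theta$ is totally irrational if and only if $M_1(q)\to\infty$ and $q-M_{m+n}(q)\to\infty$.

A {\it template} is a collection of continuous piecewise linear functions $P_1\le\dots\le P_{m+n}$ on $[0,\infty)$, with slopes in $[0,1]$ and with sum $nq$, such that $P_1+\dots+P_j$ is convex with integer slopes on every interval where $P_j<P_{j+1}$. After a linear change of variables, Theorem 4.2 of \cite{D} reads as follows.

{\it For every matrix there is a template, and for every template there is a matrix, such that all differences $M_j-P_j$ are bounded.}

We need a combinatorial form of this result. A {\it state} consists of {\it entries} $x_1\le\dots\le x_m$ and $y_1\ge\dots\ge y_n$ with $\sum x_j=\sum y_j$. A {\it move} takes one entry of each kind and replaces
$$
(x,y)\quad\hbox{by}\quad(x+\delta,y+\delta),\qquad\delta>0 .
$$
The {\it time} of this move is $q=x+y+\delta$. A {\it play} is a state that depends on $q$ and changes only through moves, each made at its time. The times of the moves may have countably many limit points; if they have none, the play is {\it discrete}.

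At time $q$ we picture resting particles at the points $x_j$ and moving particles at the points $q-y_j$. A move transfers the motion from one particle to a lower one. Let $P_1(q)\le\dots\le P_{m+n}(q)$ be the positions of the particles.

{\bf Lemma 1.} {\it For every matrix there is a discrete play, and for every play there is a matrix, such that all differences $M_j-P_j$ are bounded.}

{\bf Proof.} Take a template and cut $[0,\infty)$ into intervals $[q_0,q_0+h]$, $h\le1$, on which it is linear. On each of them the components form blocks of equal functions, and a block of size $r$ has an integer total slope $p$. Replace the block by $r$ particles, the $j$-th of which moves when $r(q-q_0)/h\in[j,j+p)$ modulo $r$. They meet again at time $q_0+h$. In between, a particle that stops is not lower than the one that starts. At the cutting points, by convexity, the number of moving particles at or below any given level does not decrease. So every change is a succession of downward transfers of motion, and we have a discrete play.

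Conversely, the functions $P_j$ of a play are continuous, with slopes $0$ or $1$ outside a countable set. Where $P_j<P_{j+1}$, the slope of $F_j=P_1+\dots+P_j$ is the number of moving particles among the lowest $j$, and this number can only increase. So only piecewise linearity may fail. To restore it, pass to the greatest convex minorant of the sequence $F_j+j(m+n-j)$, $0\le j\le m+n$. It can have a vertex at an interior index $j$ only if $P_{j+1}-P_j>2$, and near such a time $F_j$ is convex and piecewise linear. Its successive differences are averages of consecutive $P_j$ plus constants. They form a template at bounded distance from the $P_j$. $\Box$

{\bf Lemma 2.} {\it Let a discrete play satisfy
\begin{equation}\label{strip}
\frac q{1+\beta}\le P_1(q)\le\frac q{1+\beta/g}\qquad\hbox{for all large }q .
\end{equation}
Then just before and just after a move at a large time $q=(1+\beta)s$ one has
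\begin{equation}\label{FC}
x_1\ge s,\qquad y_1\le\beta s,\qquad \beta x_1\le gy_1 .
\end{equation}}

{\bf Proof.} The first two inequalities say that $P_1(q)\ge s$. For the third, compare the given state with the state at time $q'=x_1+y_1$. If the latter comes later, every $y$ created in between is at most $q'-x_1=y_1$. If it comes earlier, every $x$ moved in between was at least $q'-y_1=x_1$. In both cases $P_1(q')\ge x_1$, and (\ref{strip}) applies. $\Box$

\bigskip
{\bf 4. The numbers $\lambda_k$.}
For fixed $k$ put
$$
d=\lambda-1,\qquad E=G/\lambda-1,\qquad V=\mu d/\lambda .
$$
Then $\omega=\lambda(\beta-V)$ and $L=\lambda\bigl(1+\frac{V+E}{1+\nu}\bigr)$. For $k<m-1$ put $W_r=f^{\,i-r}(G-\mu)$, $0\le r\le i$.

{\bf Lemma 3.} {\it The number $g_{m,n}(\beta)$ exists and exceeds $1$. For $1<g\le g_{m,n}(\beta)$ and every $k$ one has
\begin{equation}\label{E}
0<d<\beta,\qquad E=2\mu\nu d\,(1+O(\beta)).
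\end{equation}
If $k<m-1$, then also
\begin{equation}\label{W}
d\ll\beta\mu_*\nu_*,\qquad W_0<0<W_1<\dots<W_i<1+\nu,\qquad W_0=-\mu_*+\frac d{2\beta}(1+O(\beta)),
\end{equation}
and $W_r=\lambda W_{r+1}-\omega$ except for the $O(1)$ largest values of $r$.}

{\bf Proof.} At $g=1$ all $\lambda_k$ equal $1$. Increase $g$ as long as
\begin{equation}\label{boot}
d_k\le\mu_{k+1}\nu_{k+1}\quad(k<m-1),\qquad d_{m-1}\le\beta .
\end{equation}
We argue by induction on $k$. The formula for $E$ is trivial for $k=0$. Assume it for some $k<m-1$, and note that $d\le\beta^2/4$.

The second expression in $f(W)$ exceeds the first by $\lambda\bigl((V+E)W/(1+\nu)-V\bigr)$. This is at most $\lambda E$ for $W\le1+\nu$. It is negative for $W<1-3\beta$, because $E\le3\beta V$. The first expression equals $W-\beta+d(W-\nu)$. Hence the iterates decrease by $\beta+O(d)$ at each step, and the second expression is used only in the first $O(1)$ steps. Summing, we get first $W_{i-j}=1-j\beta+O(\beta)$ and then
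$$
W_{i-j}=1-\mu-j\beta+d\,(j-\beta j^2/2)+O(d)\qquad(0\le j\le i).
$$
So $W_1=\nu_*+H$ and $W_0=-\mu_*+H'$, where $H$ and $H'$ are $\frac d{2\beta}(1+O(\beta))$. By (\ref{boot}), $H'<\frac23\mu_*$. Thus
$$
\lambda_*=\lambda\,\frac{1+H/\nu_*}{1-H'/\mu_*}
$$
is well defined and continuous in $g$. Since $d_*\le\beta$, it follows that $d=2\mu_*\nu_*d_*(1+O(\beta))$. This gives (\ref{W}). It also gives the formula for $E_*$, as $E_*=G-1=d(1+O(\beta^2))$.

In particular the inequalities (\ref{boot}) with $k<m-1$ stay strict. So we can increase $g$ until $\lambda_{m-1}=1+\beta$. At that point the left side of (\ref{eq}) is not positive, while at $g=1$ it equals $R\beta>1+\nu_{m-1}$. $\Box$

\bigskip
{\bf 5. Marked states.}
Fix $1<g\le g_{m,n}(\beta)$ and a discrete play that satisfies (\ref{strip}) and whose entries all tend to infinity. All statements in this section concern sufficiently late states. For fixed $k\le m-1$ define $\eta_j$, $a$, $b$, $c$, $D_j$ by
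$$
\eta_j=y_{l+j},\qquad \nu b=x_1+\dots+x_k-y_1-\dots-y_l,\qquad \mu a=\eta_1-\nu b,
$$
$$
c=x_{k+1}+\nu b,\qquad D_j=c-\eta_1-\dots-\eta_j .
$$
For $k=0$ we read $\nu b=0$, and $b$ itself is not used. By (\ref{FC}), before and after a move at time $(1+\beta)s$ one has
$$
a\le s\le b,\qquad c\ge(1+\nu)s .
$$
We shall prove by induction on $k$ that
\begin{equation}\label{H}
x_{k+1}\le G_ka_k\quad(k\ge0),\qquad\quad b_k\le\lambda_ka_k\quad(k\ge1).
\end{equation}
For $k=0$ this is the last inequality in (\ref{FC}). Below, primes refer to a later state.

The number $\mu a$ is the largest difference between a sum of $l+1$ entries $y$ and a sum of $k$ entries $x$. A move at time $q$ increases such a difference only if the difference contains the moved $y$ and not the moved $x$. Its new value is then at most $q-c$. Hence every move satisfies
\begin{equation}\label{a}
\mu a'\le\max(\mu a,\ q-c).
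\end{equation}
Call the move {\it low} if $q-c>\mu a$, that is, if $q>x_{k+1}+\eta_1$. Only low moves can increase $a$.

{\bf Lemma 4.} {\it Consider the state just before a low move, and any later state. For each $j\ge1$, either $\eta'_{j+1}\ge\eta_j$, or $D'_r\le D_r$ for all $r\ge j$.}

{\bf Proof.} Suppose that $\eta'_{j+1}<\eta_j$. Then the same $l+j$ entries $y$, and no others, are at least $\eta_j$ throughout. Follow the $k+1$ entries $x$ that were smallest at the start. Initially they satisfy $x\le q-\eta_j$. A move of such an entry creates a $y$ which is at least $\eta_j$. So it uses one of our $l+j$ entries $y$, and it preserves the inequality $x\le q-\eta_j$. Hence the sum of these $x$ minus the sum of these $y$ does not increase. This gives $D'_j\le D_j$. The claim for $r>j$ follows, because every $\eta_r$ is non-decreasing. $\Box$

For any state define $u$ and $e$ by
$$
\eta_1=\omega u,\qquad c=(1+\nu+e)\lambda u .
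$$
Put
$$
\bar a=\frac c{1+\nu},\quad J=0\quad\hbox{if }e\le0;\qquad\quad \bar a=\lambda u\Bigl(1-\frac e\mu\Bigr),\quad J=\frac eE\,V\lambda u\quad\hbox{if }0<e\le E .
$$
In both cases $\bar a\le\min\bigl(\lambda u,\ c/(1+\nu)\bigr)$.

{\bf Lemma 5.} {\it Let $k=0$, or let $k\ge1$ and suppose that $x_k\le G_{k-1}a_{k-1}$ and $b\le\lambda a$ in all states. Then $u\le a$ and $x_{k+1}\le Ga$ in all states. Moreover, there is an infinite sequence of ``marked'' states, each just before a low move, with the following properties.

{\rm (i)} In every marked state $e\le E$.

{\rm (ii)} From a marked state up to and including the next one, $a'\le\bar a$.

{\rm (iii)} In the next marked state $\eta_1'\ge\eta_1+J$.}

{\bf Proof.} There are infinitely many low moves, since $a\to\infty$. For $k=0$ we have $u=a$ and $x_1\le ga$, so $e\le0$ in all states.

Let $k\ge1$. From $\eta_1=\mu a+\nu b$ and $b\le\lambda a$ we get $u\le a$ and $b\le\lambda u$. Consider the state before a low move, and let $z$ be its entry $x_{k+1}$. Define its {\it stopping move} as the first move from this state on that uses an entry $x\le x_k$ and an entry $y\le\eta_1$.

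Each earlier move uses an entry $y>\eta_1$ or an entry $x>x_k$. So it does not increase $b$, and it preserves the inequality $q-\eta_1\ge z$. As $s\le b$ always, the stopping move exists, and its time $(1+\beta)s'$ satisfies $s'\le b$. After this move $x_k'\ge z$. Therefore
\begin{equation}\label{z}
z\le G_{k-1}s'\le(1+E)b .
\end{equation}
So before every low move $e\le E$ and $x_{k+1}\le Ga$. The last inequality extends to all states, because until the next low move $a$ does not increase and $x_{k+1}$ does not decrease.

We now choose the marked states, starting before any late low move. If a marked state has $e\le0$, we mark the state before the next low move. Then (ii) follows from (\ref{a}) and $q-c\le\mu c/(1+\nu)$, and (iii) is trivial.

If $e>0$, we mark the state before the first low move that follows the stopping move. Every move up to and including the stopping move satisfies
$$
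q'-c'\le(1+\mu)b'-x'_{k+1}\le(1+\mu)b-z=(1+\beta)b-c\le(\mu-e)\lambda u .
$$
With (\ref{a}) this gives (ii). Just before the stopping move, the non-negative numbers $x_j'-s'$ $(j\le k)$ and $\beta s'-y_j'$ $(j\le l)$ have sum at most $\nu(b-s')$. So after it $l+1$ entries $y$ are at least $\beta s'-\nu(b-s')$. Use (\ref{z}), together with $z\ge(1+e)\lambda u$, $b\le\lambda u$ and $(\beta+\nu)E\le V$. We obtain
$$
\eta_1'\ge\bigl(\beta-(\beta+\nu)(E-e)\bigr)\lambda u\ge(\beta-V+Ve/E)\lambda u=\eta_1+J .\qquad\Box
$$

The next lemma completes the induction. For $k=0$ it is a variant of the estimate behind the Marnat--Moshchevitin bound \cite{MM,RR}.

{\bf Lemma 6.} {\it If $k<m-1$ and the hypotheses of Lemma 5 hold, then $b_*\le\lambda_*a_*$.}

{\bf Proof.} Put $K=\lambda W_1/\omega=1+W_0/\omega$, so that $0<K<1$. Put
$$
F_r=\eta_1+\dots+\eta_{r-1}+K\eta_r .
$$
We show that $F_r\ge W_r\bar a$ in late marked states, for $1\le r\le i$. For $r=1$ this follows from $\bar a\le\lambda u$. Let $r\ge2$, and assume the claim for $r-1$. We prove the two inequalities
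\begin{equation}\label{inv}
F_r\ge W_r\bar a,\qquad (1+\nu)(F_r+J)\ge W_r(c+J).
\end{equation}
Both follow from $(1+\nu)F_r\ge W_rc$ whenever this holds. Consider two consecutive marked states.

{\bf 1$^0$.} Suppose that $\eta'_{j+1}\ge\eta_j$ for all $j<r$. Since $u'\le\bar a$,
$$
F_r'\ge\eta_1'+F_{r-1}\ge(\omega+W_{r-1})u'\ge\lambda W_ru' .
$$
This gives the first inequality of (\ref{inv}) in the new state, and also the second one if $e'\le0$. If $e'=E>0$, then $c'+J'=(1+\nu)Lu'$ and
$$
(\omega+W_{r-1})u'+J'=(\beta\lambda+W_{r-1})u'\ge LW_ru' ,
$$
as required. Intermediate values of $e'$ follow by linearity.

{\bf 2$^0$.} Otherwise, by Lemma 4, the number $c-F_r=(1-K)D_{r-1}+KD_r$ does not increase. Also $F_r'\ge F_r+J$. If (\ref{inv}) holds in the old state, then
$$
(1+\nu-W_r)F_r'\ge(1+\nu-W_r)(F_r+J)\ge W_r(c-F_r)\ge W_r(c'-F_r').
$$
So $(1+\nu)F_r'\ge W_rc'$, and (\ref{inv}) holds in the new state.

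Thus (\ref{inv}) holds from any late occurrence of case 1$^0$ on. If that case occurs only finitely often, then $c-F_r$ is bounded above while $F_r\to\infty$, and (\ref{inv}) again holds eventually.

In particular $F_i\ge(G-\mu)\bar a$. Compare a marked state with any state up to the next marked one. By Lemma 4, either $D_i'\le D_i$, or $\eta'_{j+1}\ge\eta_j$ for all $j\le i$. In the second case
$$
D_i'=x'_{k+1}-\mu a'-\eta_2'-\dots-\eta_i'\le(G-\mu)\bar a-\eta_1-\dots-\eta_{i-1}\le K\eta_i\le K\eta'_{i+1}.
$$
Since $\eta_{i+1}$ increases to infinity, we conclude as before that $D_i\le K\eta_{i+1}$ in all late states. Now $D_i=\nu_*b_*$ and $\eta_{i+1}=\mu_*a_*+\nu_*b_*$. By (\ref{rec}), this is the inequality $b_*\le\lambda_*a_*$. $\Box$

\bigskip
{\bf 6. Proof of Theorem 2.}
Suppose that $\alpha(\Theta)>\beta/g$ for some $1<g<g_{m,n}(\beta)$. These strict inequalities survive a small increase of $\beta$, and so does (\ref{N}) with $C/2$ in place of $C$. So we may assume that $\beta(\Theta)<\beta$. By Lemma 1 and (\ref{exp}), there is a play as in Section 5.

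In this section $k=m-1$. So $c=\eta_1+\dots+\eta_R$, and $c$ is non-decreasing. By the definition of $g_{m,n}(\beta)$,
\begin{equation}\label{AB}
(1+\beta-\lambda)\Phi(\lambda)>1+\nu,\qquad(1+\beta-G)\Phi(L)>1+\nu .
\end{equation}
We shall get a contradiction by estimating the product $\Pi=\eta_2\cdots\eta_R$ in marked states.

{\bf 1$^0$. A lower bound for $\Pi$.}
By (\ref{H}), a move at time $(1+\beta)s$ uses an entry $y\ge(1+\beta-G)s$. Infinitely many moves use the smallest entry $y$. In the marked state that follows such a move, $\eta_1\le\lambda\beta s$ by Lemma 5(ii). Hence $\Pi/\eta_1^{R-1}$ does not tend to zero along the marked states.

{\bf 2$^0$. One step.}
Consider two consecutive marked states, and put
$$
\gamma=c/\eta_1,\qquad\gamma'=c'/\eta_1',\qquad\Lambda=\eta_1'/\eta_1 .
$$
Suppose that a move between them, at time $q$, increases $D_1=\eta_2+\dots+\eta_R=x_m-\mu a$ from $w_1$ to $w_2$. It replaces one factor $y$ of $\Pi$ by $y+w_2-w_1$. After the move $q-\mu a\ge c$ by (\ref{a}), where $c$ refers to the first marked state. So $y\ge q-x_m\ge c-w_2$. If $w_2<c$, the product is therefore multiplied by at most $(c-w_1)/(c-w_2)$. Multiplying over all moves gives $\Pi'(c-D_1')\le\Pi\eta_1$; this is also true, trivially, if $D_1'\ge c$. In other words,
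\begin{equation}\label{Pi}
\Pi'\,\bigl(\gamma-(\gamma'-1)\Lambda\bigr)\le\Pi .
\end{equation}
Since $D_1'\ge D_1$, we also have $(\gamma'-1)\Lambda\ge\gamma-1$.

Define $z_0$ by $z_0^R/\Phi(z_0)=\omega/(1+\nu)$. The first inequality of (\ref{AB}) says that $z_0>\lambda$. Put
$$
\gamma_0=\frac{(1+\nu)z_0}\omega=\frac{\Phi(z_0)}{z_0^{R-1}},\qquad\gamma_1=\frac{G+\nu\lambda}\omega,\qquad\tau=z_0^R(\gamma_1-\gamma_0),
$$
$$
\Lambda_-=\frac{\beta\lambda}\omega,\qquad\Lambda_+=\lambda\Bigl(1-\frac E\mu\Bigr).
$$
Lemma 5 gives $\gamma\le\gamma_1$ and $1\le\Lambda\le z_0\gamma/\gamma_0$. For $e>0$ it gives
$$
1+(\Lambda_--1)e/E\le\Lambda\le\lambda(1-e/\mu).
$$
Hence for $\gamma>\gamma_0$ the point $(\gamma,\Lambda)$ lies in the quadrilateral $Q$ with vertices
$$
(\gamma_0,1),\quad(\gamma_0,z_0),\quad(\gamma_1,\Lambda_-),\quad(\gamma_1,\Lambda_+).
$$
From $1/\Phi(z_0)=1-z_0+z_0^R/\Phi(z_0)$ we get $(1-\tau)/\Phi(z_0)=(1+\beta-G)/(1+\nu)$. So the second inequality of (\ref{AB}) reads
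\begin{equation}\label{B}
(1-\tau)\Phi(L)>\Phi(z_0).
\end{equation}
Note also that $L=z_0(\gamma_1+\Lambda_--1)/\gamma_0$.

{\bf 3$^0$. The vertices of $Q$.}
We claim that if $\Xi=\gamma_1-\gamma_0\ge0$, then
\begin{equation}\label{D}
\Lambda^{R-1}\bigl(\gamma_1-(\gamma_0-1)\Lambda\bigr)(1-\tau)>1\qquad\hbox{for }\Lambda=\Lambda_\pm .
\end{equation}
Here $\lambda<z_0\le\lambda(1+E)$. By (\ref{E}), for both values of $\Lambda$,
$$
z_0-1\asymp d,\qquad\gamma_0\asymp\frac1\beta,\qquad\Xi\ll\frac{\mu\nu d}\beta,\qquad\Lambda-1\gg\frac{\mu d}\beta,\qquad z_0-\Lambda\gg\nu d .
$$
Moreover $R>1/\beta$ and $L/\lambda=1+O(\mu d)$. So (\ref{B}) gives
\begin{equation}\label{tau}
-\log(1-\tau)\le R\log(L/\lambda)\ll\beta R(\Lambda-1).
\end{equation}

Suppose first that $\tau>1/2$. Then $z_0^R>1/(2\Xi)\gg1/(\beta\nu)$. Put $v=(\Lambda-1)/(z_0-1)$. The middle factor in (\ref{D}) is at least $1-v$, and $1-v\gg\nu$. By (\ref{tau}), the logarithm of the left side of (\ref{D}) is at least
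$$
(1-O(\beta))\,v\log z_0^R+\log(1-v)\ge v\Bigl((1-O(\beta))\log\frac1{\beta\nu}-\log\frac1\nu-O(1)\Bigr).
$$
This is positive, since $\nu\ge\beta^2$ and $\beta$ is small.

Now suppose that $\tau\le1/2$. Put $S=\sum_{j=1}^{R-1}(\Lambda^{-j}-z_0^{-j})$ and $U=\Lambda^{1-R}-z_0^{1-R}$. One has $\gamma_0-(\gamma_0-1)\Lambda=\Lambda^{1-R}+(\Lambda-1)S$. So (\ref{D}) is equivalent to
\begin{equation}\label{D2}
(1-\tau)(\Lambda-1)S>\tau U+\Xi\,(z_0-1+\tau).
\end{equation}
As $(\Lambda^{-j}-z_0^{-j})/j$ decreases with $j$, we have $S\ge RU/2$. By (\ref{tau}), $\tau U\ll\beta(\Lambda-1)S$.

The numbers $z_0^{-j}$, $0\le j<R$, are at most $1$ and have sum $\gamma_0$. Hence
$$
S\ge(z_0-\Lambda)\sum_{j<R}jz_0^{-j-1}\gg\frac{z_0-\Lambda}{\beta^2},\qquad\hbox{so}\qquad(\Lambda-1)S\gg\frac{\Xi d}{\beta^2}.
$$
Finally, $\tau\ll d/\beta$. Indeed, if $z_0^R\le2$, then $\tau\le2\Xi$. Otherwise $\gamma_0\ge1/(2(z_0-1))$, and so $d\gg\beta$. Thus the right side of (\ref{D2}) is $O(\beta)(\Lambda-1)S$, and (\ref{D}) is proved.

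{\bf 4$^0$. An upper bound for $\Pi$.}
The function $1/\Phi$ has a positive second derivative for $z\ge1$, because $z\Phi''<(R-1)\Phi'$ and $(R-1)\Phi\le2z\Phi'$. Replace $R$ by a slightly smaller real number $\rho$ in $\Phi(z)=(z^R-1)/(z-1)$, in the definitions of $z_0,\gamma_0,\tau,Q$, and in (\ref{D}). By continuity, $1/\Phi$ remains convex on $[1,L]$, the inequalities $z_0>\lambda$ and (\ref{B}) remain true, and (\ref{D}) remains true if $\gamma_0\le\gamma_1$. Put
$$
h(\gamma)=(\gamma_0/\gamma)^\rho\quad(\gamma\le\gamma_0),\qquad h(\gamma)=1-z_0^\rho(\gamma-\gamma_0)\quad(\gamma\ge\gamma_0).
$$
This function is bounded away from zero for $0<\gamma\le\gamma_1$. We show that the constraints found in 2$^0$ imply
\begin{equation}\label{pot}
\Lambda^{\rho-1}\bigl(\gamma-(\gamma'-1)\Lambda\bigr)h(\gamma)\ge h(\gamma').
\end{equation}

Let $\gamma'=\gamma_0$. On $Q$ the left side is a product of powers of linear functions that are positive at the vertices, so it is log-concave. It equals $1$ at the two vertices with $\gamma=\gamma_0$, and it exceeds $1$ at the other two by (\ref{D}). This settles the case $\gamma\ge\gamma_0$. If $\gamma<\gamma_0$, the left side has the same value as at the point $(\gamma_0,\Lambda\gamma_0/\gamma)$, which lies between the first two vertices.

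Let $\gamma'>\gamma_0$. Both sides are linear in $\gamma'$, with slopes $-\Lambda^\rho h(\gamma)$ and $-z_0^\rho$. The first slope is not less than the second, so (\ref{pot}) follows from the previous case.

Let $\gamma'<\gamma_0$. After multiplication by $(\gamma')^\rho$, the left side is log-concave in $\gamma'$ and the right side is constant. So it suffices to take the least possible value $\gamma'=1+(\gamma-1)/\Lambda$. Then (\ref{pot}) becomes
\begin{equation}\label{edge}
h(\gamma)\,(\Lambda+\gamma-1)^\rho/\Lambda\ge\gamma_0^\rho .
\end{equation}
The left side increases with $\Lambda$ as long as $1+(\gamma-1)/\Lambda\le\gamma_0$, since $\gamma_0<\rho$. So we may decrease $\Lambda$ until one of three cases occurs. If $1+(\gamma-1)/\Lambda=\gamma_0$, the inequality is already proved. If $\gamma\le\gamma_0$ and $\Lambda=1$, it is an equality. Otherwise we reach the lower side of $Q$:
$$
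\gamma=\gamma_0+v(\gamma_1-\gamma_0),\qquad\Lambda=1+v(\Lambda_--1),\qquad0\le v\le1 .
$$
Put $z=z_0(\Lambda+\gamma-1)/\gamma_0=z_0+v(L-z_0)$. Then $(z-1)\Phi(z_0)=z_0^\rho\Lambda-(1-v\tau)$, so (\ref{edge}) is equivalent to $1-v\tau\ge\Phi(z_0)/\Phi(z)$. This holds for $v=0$, and for $v=1$ by (\ref{B}). It holds in between by the convexity of $1/\Phi$. So (\ref{pot}) is proved.

By (\ref{Pi}) and (\ref{pot}), the quantity $h(\gamma)\Pi/\eta_1^{\rho-1}$ does not increase along the marked states. Since $\rho<R$, we get $\Pi/\eta_1^{R-1}\to0$. This contradicts 1$^0$, and Theorem 2 follows. $\Box$

\bigskip
{\bf 7. Proof of Theorem 3.}
Let $g=g_{m,n}(\beta)$. We construct a play that satisfies (\ref{strip}). It is enough to list its moves so that the times do not decrease along each entry, since we can then sort all moves by time. For consecutive moves $(x,y)\to(x+\delta,y+\delta)$ and $(\tilde x,\tilde y)\to(\tilde x+\tilde\delta,\tilde y+\tilde\delta)$ of one entry, this condition reads
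\begin{equation}\label{ord}
y\le\tilde y+\tilde\delta\ \hbox{ if the entry is an }x,\qquad x\le\tilde x+\tilde\delta\ \hbox{ if the entry is a }y .
\end{equation}

Call a move {\it exact at $x$} if $y+\delta=\beta x$. An {\it operation on $[X,X']$} is a collection of moves, ordered as above, with three properties.

$\bullet$ All times lie in $[(1+\beta)X,(1+\beta)X']$.

$\bullet$ Every move satisfies $y+\delta\le\beta x$.

$\bullet$ Every interval $(z,z')\subset[X,X']$ with $z'>gz$ contains a point at which some move is exact.

Write $z^{[r]}$ for $r$ entries equal to $z$. By induction on $k$ we construct operations
$$
A_k(\sigma):\ \ (1^{[k]};\ \beta^{[l+1]})\ \longrightarrow\ (\sigma^{[k]};\ (\beta\sigma)^{[l]},\ \mu+\nu\sigma)\quad\hbox{on }[1,\sigma],\qquad1<\sigma\le\lambda,
$$
$$
B_k:\ \ (1^{[k]},G;\ \beta^{[l+1]})\ \longrightarrow\ (L^{[k+1]};\ (\beta L)^{[l]},\ \beta\lambda)\quad\hbox{on }[1,L].
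$$
The entries $x$ are listed before the semicolon and the entries $y$ after it. Operations may be rescaled. It suffices to construct $A_k(\lambda)$, because a contraction towards the initial state turns it into $A_k(\sigma)$. The operation $A_0$ is empty. The operation $B_0$ is a single exact move at $g$; here $L_0\le g^2$.

Suppose that $A_k$ and $B_k$ have been constructed.

{\bf 1$^0$. Steps.}
Suppose that $k+1$ entries $x$ equal $X_t$, that $l$ entries $y$ equal $\beta X_t$, and that there are some smaller entries $y$, which we call {\it spare}. In a {\it step}, one entry $x$ raises the oldest spare entry to $\beta X_t$ by an exact move. Let $\xi_t$ be the new value of this $x$. The step is completed in one of two ways.

Type A: if $\xi_t\le\lambda X_t$, apply $A_k(\xi_t/X_t)$, and put $X_{t+1}=\xi_t$, $Y_t=\mu X_t+\nu X_{t+1}$.

Type B: if $\xi_t=GX_t$, apply $B_k$, and put $X_{t+1}=LX_t$, $Y_t=\beta\lambda X_t$.

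We arrive at a configuration of the same kind at $X_{t+1}$, with a new spare entry $Y_t$. In both cases
\begin{equation}\label{bal}
(1+\nu)X_{t+1}=\xi_t-\mu X_t+Y_t .
\end{equation}

In 2$^0$--4$^0$ we assume that $k<m-1$.

{\bf 2$^0$. Descent.}
Let $\vartheta=(\lambda/L)^j$ with $0\le j=O(1)$, so that $\vartheta=1-O(\beta d)$. Since $\nu_*\ge C\beta^2$,
\begin{equation}\label{tame}
\vartheta\omega\lambda^{-i}\ge\beta-(i\beta-\nu)d-O(\beta^2d)=\beta-d+\nu_*d-O(\beta^2d)\ge\beta-d .
\end{equation}
Suppose that there are $i$ spare entries, and that the $r$-th youngest is at least $\vartheta\omega\lambda^{-r}X_t$ for every $r$. By (\ref{tame}) we have $\xi_t\le\lambda X_t$. So a step of type A is possible, and it preserves our assumption. Repeat it indefinitely.

The sum of the $k+1$ entries $x$ minus the sum of the $l_*$ entries $y$ is constant; write it as $\nu_*b_*$. It is at least $\nu_*X_t$, so $X_t$ converges. All the entries $y$ tend to $\beta\lim X_t$, and therefore $\lim X_t=b_*$. We call this process a {\it descent}.

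{\bf 3$^0$. Construction of $A_{k+1}(\lambda_*)$.}
We first prescribe the steps with $t\le i$, that is, the numbers $X_t,\xi_t,Y_t$. Put $X_0=1$. For $0\le t<i$, step $t$ has type A with $\xi_t=\lambda X_t$ if $W_t=\lambda W_{t+1}-\omega$, and has type B otherwise. Step $i$ has type B. By Lemma 3, only $O(1)$ last steps can have type B.

We have $W_tX_t=W_{t+1}X_{t+1}-Y_t$ for $0\le t<i$, and $W_iX_i=(1+\nu)X_{i+1}-Y_i$. Define $a_*$ and $b_*$ by
\begin{equation}\label{ab}
(1+\nu)X_{i+1}-\sum_{t=1}^iY_t=\lambda W_1=\nu_*b_*,\qquad(1+\nu)X_{i+1}-\sum_{t=0}^iY_t=W_0=-\mu_*a_* .
\end{equation}
Then $b_*/a_*=\lambda_*$ and $Y_0=\mu_*a_*+\nu_*b_*$. For $t<0$ take steps of type A with
$$
X_t=a_*+(1-a_*)\zeta^t,
$$
where $\zeta$ is determined by $X_{-1}=1/\lambda$. For these steps $X_{t+1}/X_t\le\lambda$. By (\ref{W}),
$$
\zeta-1=2\beta\mu_*(1+O(\beta)).
$$

To carry out the prescribed steps we add one correcting move to each. Put
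$$
p_t=(1+\beta)X_t-\xi_t,\qquad Z_t=(1+\nu)X_t-Y_{t-1}-\dots-Y_{t-i-1}+\mu_*a_* .
$$
By (\ref{bal}) and (\ref{ab}),
$$
Z_{i+1}=0,\qquad Y_{t-i-1}+Z_t=p_t+Z_{t+1}.
$$
Before step $t$ the $i+1$ spare entries will be $Y_{t-i-1}+Z_t,\ Y_{t-i},\dots,Y_{t-1}$. The exact move with the first of them takes $x$ to $\xi_t-Z_{t+1}$. The same $x$ then raises $Y_{t-i}$ by $Z_{t+1}$ and arrives at $\xi_t$. These moves exist, satisfy (\ref{ord}), and have the first two properties of an operation, provided
\begin{equation}\label{need}
Z_{t+1}\ge0,\qquad p_t\le Y_{t-i},\qquad Y_{t-i}+Z_{t+1}<\beta X_t .
\end{equation}

For $t\le-1$, the difference between the two sides of each inequality in (\ref{need}) is proportional to $\zeta^t$. So it suffices to consider $-1\le t\le i$. For these $t$, (\ref{tame}) gives
$$
p_t\le(\beta-d)X_t\le\vartheta\omega\lambda^{-i}X_t\le Y_{t-i},
$$
where the exponent $j$ in $\vartheta$ is the number of steps of type B.

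Next, $d\ll\beta\mu_*\nu_*$. So the steps of type A with $-i-1\le t\le i$ satisfy
$$
X_{t+1}-X_t=d\,\bigl(1+2\beta\mu_*\min(t,0)+O(\beta\mu_*)\bigr).
$$
The steps of type B satisfy $X_{t+1}-X_t=d+O(\beta d)$ and $\xi_t-X_t=d+O(\beta^2d)$. In particular $\beta X_t-Y_{t-i}=d(1+O(\beta))$. For $0\le t\le i$ we obtain
\begin{align*}
Z_t-Z_{t+1}&=\beta(X_t-X_{t-i})+\mu(X_{t-i}-X_{t-i-1})-(\xi_t-X_t)\\
&=\mu_*d\,\bigl(1-\beta^2(i-t)^2+O(\beta)\bigr),
\end{align*}
with an additional error $O(\beta^2d)$ for the $O(1)$ last values of $t$. Summation gives
$$
Z_{i+1-r}=\mu_*dr\Bigl(1-\frac{\beta^2r^2}3+O(\beta)\Bigr)+O(\beta^2d)\qquad(1\le r\le i+1).
$$
This is positive, because $\mu_*\ge C\beta^2$. It is at most $(2/3+O(\beta))d$, because $\mu_*\le\beta$. So (\ref{need}) holds.

As $t\to-\infty$, the configuration tends to $(a_*^{[k+1]};(\beta a_*)^{[l_*+1]})$. After step $i$ the spare entries are exactly $Y_0,\dots,Y_i$. Set $Y_0$ aside and perform a descent with the others. By (\ref{ab}) it ends at $(b_*^{[k+1]};(\beta b_*)^{[l_*]})$. After division by $a_*$ we have $A_{k+1}(\lambda_*)$.

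{\bf 4$^0$. Construction of $B_{k+1}$.}
Apply $A_{k+1}(\lambda_*)$ and divide by $\lambda_*$. We get the configuration
$$
(1^{[k+1]},G;\ \beta^{[l_*]},\ \beta-V_*).
$$
An exact move raises $\beta-V_*$ to $\beta$ and creates an entry $x^\circ=1+V_*$. Set aside one entry $y=\beta$, and apply $B_k$ to $(1^{[k]},G;\beta^{[l+1]})$. We are now at $X=L$, with one spare entry $\beta\lambda$ and $i-1$ spare entries $\beta$. So a descent with $\vartheta=\lambda/L$ is possible. It would end at $1+E_*/\nu_*$. By (\ref{E}),
$$
L<x^\circ<1+E_*/\nu_* .
$$
Hence at some step of the descent we would have $\xi_t>x^\circ\ge X_t$.

From this step on, begin each step by letting $x^\circ$ raise the oldest spare entry by $(\xi_t-x^\circ)/2$. The exact move then ends at $(\xi_t+x^\circ)/2$, which is also the new value of $x^\circ$. The steps only become shorter, so the descent continues. The conditions (\ref{ord}) hold: the entries $y$ used by $x^\circ$ form a non-decreasing sequence, and every move in such a step ends at an $x$ not less than the starting $x$ of any earlier move.

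As in 2$^0$, all $k+2$ entries $x$ tend to a common limit $X$, and the $l_*$ entries $y$ tend to $\beta X$. The difference of their sums is conserved, so $(1+\nu_*)X=\nu_*+G+V_*$. This means $X=L_*/\lambda_*$. We have constructed $B_{k+1}$, and the induction is complete.

{\bf 5$^0$. The extremal play.}
Let $k=m-1$. If the minimum in (\ref{eq}) is given by the first term, put $z=\lambda$, $p=1+\beta-\lambda$, and use steps of type A. Otherwise put $z=L$, $p=1+\beta-G$, and use steps of type B. Since $p\Phi(z)=1+\nu$, the configuration
$$
(1^{[m]};\ \beta^{[l]},\ pz^{R-1},\dots,pz,\ p)
$$
is a state. One step uses the entry $p$ and, by (\ref{bal}), creates the spare entry $p+(1+\nu)(z-1)=pz^R$. So it multiplies the state by $z$. Repeating the step we get a play in which $y_n$ and $q-x_m$ tend to infinity.

Every move satisfies $y+\delta\le\beta x$, and every entry is moved infinitely often. Applying this inequality to the next move of each $x$ and to the previous move of each $y$, we get $P_1(q)\ge q/(1+\beta)$ for large $q$. Equality holds at the times of exact moves.

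A move that is exact at $x$ gives $P_1(q)\le\max(x,\ q-\beta x)$ for all $q$. Put $X=q/(1+\beta/g)$. For large $q$ there are exact moves in $[X/g,X]$ or arbitrarily close to it, and so $P_1(q)\le X$.

By Lemma 1 and (\ref{exp}), there is a totally irrational matrix with $\beta(\Theta)=\beta$ and $\alpha(\Theta)\ge\beta/g$. By Theorem 2 the last inequality is an equality. $\Box$

\end{document}
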